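# Exact tail exponents and true-variance concentration for Poisson cylinder processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baci, Betken, Gusakova and Thäle proved tail bounds for the volume covered by a stationary Poisson process of $k$-cylinders in $\mathbb R^d$. We improve both of their volume bounds, under the same hypotheses, to bounds whose Gaussian term is the true variance. In a window of size $R$ we then determine the exact exponent of both tails at speed $R^{d-k}$, for $k\ge1$ and all nondegenerate directional distributions, including the isotropic one. The rate function is an entropy minimum under a constraint involving the Radon transform. At high intensity it is not convex, so no Chernoff bound attains it. We also prove a joint large deviation principle for volume and surface area.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $0\le k\le d-1$. We write $|\cdot|$ for Lebesgue measure in the relevant dimension and $B_\ell$ for the centred ball of radius $\ell$ in $\mathbb R^{d-k}$. Let $(\Theta,\Xi)$ have law $\mathbb Q$, where $\Theta$ is a rotation of $\mathbb R^d$ and $\Xi\subset\mathbb R^{d-k}$ is compact. As in [1], we always assume $\mathbb E|\Xi|>0$ and $\mathbb E|\Xi+B_1|<\infty$.

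Let $\eta$ be a Poisson process of triples $z=(y,\theta,K)$ with intensity $\Lambda=\gamma\,dy\otimes\mathbb Q$, where $y\in\mathbb R^{d-k}$ and $\gamma>0$. Put
$$C_z=\theta\big((y+K)\times\mathbb R^k\big),\qquad Z=\bigcup_{z\in\eta}C_z .$$
Fix a compact $W\subset\mathbb R^d$ with $|W|>0$ and diameter $D$. Set
$$F=|Z\cap W|,\quad h(z)=|C_z\cap W|,\quad \lambda=\gamma\mathbb E|\Xi|,\quad q=e^{-\lambda},\quad p=1-q .$$
Then $\mathbb EF=p|W|$ and $h(z)\le D^k|K|$. We use
$$\psi(s)=\log\mathbb Ee^{s(F-\mathbb EF)},\qquad \Psi(t)=e^t-1-t,\qquad \phi(t)=t\log t-t+1 .$$

### 1.2 Previous results

The covariance method of Gieringer and Last [6] gives
$$\psi(s)\le\beta(s):=\frac p\lambda\int\Psi(sh)\,d\Lambda,\qquad s\in\mathbb R. \tag{1}$$
The volume theorem of Baci, Betken, Gusakova and Thäle [1, Theorem 3.2] consists of the two Chernoff bounds obtained from (1) after enlarging $h$ to $D^k|K|\mathbf 1\{C_z\cap W\ne\emptyset\}$. For randomly rotated copies of a fixed convex base, it bounds deviations of order $R^d$ in the window $RW$ by $\exp(-cR^{d-k})$. That paper also states bounds for intrinsic volumes. Gusakova, Sambale and Thäle [8] later derived volume bounds from modified $\Phi$-Sobolev inequalities when $|\Xi|$ is bounded.

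Under an exponential moment assumption, the cumulant estimates of Heinrich and Spiess [10] imply Bernstein-type bounds and determine the tails for deviations $o(R^d)$. Heinrich [9] treats large deviations for the Boolean model, $k=0$. Variance asymptotics and central limit theorems are in [2, 11]. To my knowledge, the exact exponent for deviations of order $R^d$ has not been determined for isotropic cylinders with any $k\ge1$.

### 1.3 A stronger inequality for every window

Let $A_x=\{z:x\in C_z\}$, so that $\Lambda(A_x)=\lambda$, and let $c(x,x')=\Lambda(A_x\cap A_{x'})\le\lambda$. Define
$$a(x)=q\int_W\big(e^{c(x,x')}-1\big)dx',\qquad b=\sup_{x\in W}\int_W\big(1-e^{-c(x,x')}\big)dx'.$$
Then $a\le b\le\min\{p|W|,\gamma D^k\mathbb E|\Xi|^2\}$ on $W$. Since $\mathbb P(x,x'\notin Z)=q^2e^{c(x,x')}$, the variance of $F$ is $\sigma^2=q\int_Wa$. Define also
$$w(z)=\frac{q^2}{h(z)^2}\iint_{(C_z\cap W)^2}\frac{e^{c(x,x')}-1}{c(x,x')}\,dx\,dx',\qquad g_t(x)=\min\Big\{\int_{A_x}(1-e^{-th})\,d\Lambda,\ te^{tb}a(x)\Big\}.$$
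Here $(e^c-1)/c=1$ at $c=0$, and $w=0$ where $h=0$.

**Theorem 1.** For all $k,\gamma,\mathbb Q,W$ as above and all $s>0$,
$$\psi(s)\le\beta_+(s):=\int w\,\Psi(sh)\,d\Lambda\le e^{-\lambda}\beta(s),$$
$$\psi(-s)\le\beta_-(s):=q\int_0^s\!\!\int_W\big(e^{g_t(x)}-1\big)dx\,dt<\beta(-s).$$
As $s\to0$ we have $\beta_\pm(s)=\sigma^2s^2/2+O(s^3)$, whereas $\beta''(0)\ge e^\lambda\sigma^2$. With $h_\infty=\operatorname{ess\,sup}h$, for all $r\ge0$,
$$\mathbb P(F\ge\mathbb EF+r)\le\exp\Big(-\frac{\sigma^2}{h_\infty^2}\,\phi\Big(1+\frac{h_\infty r}{\sigma^2}\Big)\Big),\qquad \mathbb P(F\le\mathbb EF-r)\le\exp\Big(-\frac{r^2}{2\sigma^2+3br}\Big).$$

### 1.4 The exact exponents

Now let $k\ge1$ and $L_\theta=\theta(\{0\}\times\mathbb R^k)$. We use two conditions.

* **(D)** $\mathbb P(L_\Theta\subset u^\perp)=0$ for every $u\ne0$.
* **(E)** $\mathbb Ee^{t|\Xi|}<\infty$ for every $t>0$.

Condition (D) holds for every absolutely continuous directional distribution. For $k=d-1$ it says that this distribution has no atoms. Base and direction may be dependent.

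Put
$$n=R^{d-k},\qquad F_R=R^{-d}|Z\cap RW|,\qquad v_0=p|W|.$$
Fix $r_0\geq 1+\max_{x\in W}\|x\|$, and let $\mu$ be the restriction of $\Lambda$ to $X=\{z:\|y\|\le r_0\}$. This is a finite measure. Let $\Pi_\theta x$ be the first $d-k$ coordinates of $\theta^{-1}x$. For $\rho:X\to[0,\infty)$, and for $f$ on $W$ extended by zero, define
$$T\rho(x)=\gamma\,\mathbb E\big[|\Xi|\,\rho(\Pi_\Theta x,\Theta,\Xi)\big],\qquad \mathcal R_\theta f(y)=\int_{\mathbb R^k}f(\theta(y,t))\,dt,\qquad T^*f(z)=|K|\,\mathcal R_\theta f(y).$$
By Fubini's theorem, $\int_Wf\,T\rho=\int\rho\,T^*f\,d\mu$. Finally, set
$$H(\rho)=\int\phi(\rho)\,d\mu,\qquad \Phi(\rho)=\int_W\big(1-e^{-T\rho}\big)dx,\qquad I(v)=\inf\{H(\rho):\Phi(\rho)=v\}.$$
The function $I$ does not depend on $r_0$. We abbreviate "large deviation principle" to LDP.

**Theorem 2.** Assume (D), and let $R\to\infty$.

(a) For $0<v\le v_0$, $\ n^{-1}\log\mathbb P(F_R\le v)\to-I(v)$.

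Assume also (E) in the remaining statements.

(b) $F_R$ satisfies the LDP with speed $n$ and good rate function $I$. For $v_0\le v\le|W|$,
$$n^{-1}\log\mathbb P(F_R\ge v)\to-I(v).$$
Moreover, $I(|W|)=\infty$.

(c) For every $s\ge0$ the equation
$$u=\exp\big(-T(e^{sT^*u})\big)$$
has an a.e. unique solution $u_s:W\to[0,1]$. The values $v_s=\int_W(1-u_s)$ fill $[v_0,|W|)$, and $I(v_s)=H(e^{sT^*u_s})$. Conditionally on $F_R\ge v_s$, for every bounded measurable $g$,
$$\int_Wg(x)\mathbf 1\{Rx\notin Z\}\,dx\to\int_Wgu_s\quad\text{in probability.}$$

(d) Fix $\mathbb Q$, $W$ and $A\ge1$. For every sufficiently large $\gamma$ there is $v\in(0,v_0)$ with $I(v)>A(1-v/v_0)I(0)$. Thus $I$ is not convex. At this $v$, the exponent of the optimal Chernoff bound is smaller than $I(v)/A$.

Let $T_\partial$ be defined like $T$, with $|\Xi|$ replaced by $\mathcal H^{d-k-1}(\partial\Xi)$. Put $S_R=R^{-d}\mathcal H^{d-1}(\partial Z\cap RW)$.

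**Theorem 3.** Assume (D), that $|\partial W|=0$, and that $\Xi$ is a convex body contained in a fixed ball. Then $(F_R,S_R)$ satisfies the LDP with speed $n$ and good rate function
$$(v,v')\mapsto\inf\Big\{H(\rho):\ \Phi(\rho)=v,\ \int_We^{-T\rho}\,T_\partial\rho=v'\Big\}.$$

Section 7 shows that neither (D) nor (E) can be omitted from Theorem 2(b), and that Theorem 3 does not extend to lower intrinsic volumes in general. I do not determine the exact exponent when (D) fails. Theorem 1 still applies there.

**Origins of the methods.** Identity (2) below is analogous to density recursions for Gibbs point processes [13]. Lemma 4 is a form of velocity averaging [7]. It plays the role of the low-complexity gradient condition of Chatterjee and Dembo [4]. Lemma 6 is a form of exponential approximation [5, §4.2]. The functional $\Phi$ resembles the "Swiss cheese" functional for the Wiener sausage [3]. We prove the versions that we need.

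## 2. Proof of Theorem 1

Restrict $\Lambda$ to the cylinders meeting $W$, which makes it finite. For a measure $\nu\le\Lambda$ and $s\in\mathbb R$, let $\mathbb P_s^\nu$ be the Poisson law of intensity $\nu$, reweighted by $e^{sF}$ and normalised. Let $\Delta_z=|(C_z\cap W)\setminus Z|\in[0,h(z)]$ be the increase of $F$ when $z$ is added. Differentiation gives
$$\psi'(s)=\int_W\big(q-\mathbb P_s^\Lambda(x\notin Z)\big)dx .$$

Fix $x\in W$. Let $\nu_{x,t}$ be $\nu$ multiplied by $t\in[0,1]$ on $A_x$ and unchanged elsewhere. Put $m(t)=\mathbb E_0^{\nu_{x,t}}e^{sF}$. Then $\mathbb P_s^\nu(x\notin Z)=e^{-\nu(A_x)}m(0)/m(1)$. Differentiating the Poisson series, as in [12, Chapter 19], gives
$$(\log m)'(t)=\int_{A_x}\mathbb E_s^{\nu_{x,t}}\big[e^{s\Delta_z}-1\big]\,\nu(dz).$$
Hence
$$\mathbb P_s^\nu(x\notin Z)=e^{-\nu(A_x)}\exp\Big(-\int_0^1\!\!\int_{A_x}\mathbb E_s^{\nu_{x,t}}\big[e^{s\Delta_z}-1\big]\,\nu(dz)\,dt\Big). \tag{2}$$
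Since $\Lambda_{x,t}(A_{x'})=\lambda-(1-t)c(x,x')$, we also have
$$\int_0^1e^{-\Lambda_{x,t}(A_{x'})}\,dt=q\,\frac{e^{c(x,x')}-1}{c(x,x')}. \tag{3}$$

**Upper tail.** Let $s>0$. By (2), $\mathbb P_s^\nu(x'\notin Z)\le e^{-\nu(A_{x'})}$ for all $\nu\le\Lambda$ and $x'\in W$. By convexity, $e^{s\Delta_z}-1\le\Delta_z(e^{sh}-1)/h$. Insert these two facts into (2) with $\nu=\Lambda$, and use (3) and $1-e^{-u}\le u$. This gives
$$q-\mathbb P_s^\Lambda(x\notin Z)\le q^2\int_{A_x}\frac{e^{sh}-1}{h}\int_{C_z\cap W}\frac{e^{c(x,x')}-1}{c(x,x')}\,dx'\,\Lambda(dz).$$
Integrating over $x$ gives $\psi'(s)\le\int wh(e^{sh}-1)\,d\Lambda$. Thus $\psi(s)\le\beta_+(s)$.

Since $c\le\lambda$, we have $w\le q^2(e^\lambda-1)/\lambda=qp/\lambda$, so $\beta_+\le q\beta$. By Fubini's theorem, $\int wh^2d\Lambda=\sigma^2$. This gives the expansion of $\beta_+$ and the inequality $\beta''(0)\ge\sigma^2/q$. As $\Psi(t)/t^2$ is increasing, $\beta_+(s)\le\sigma^2\Psi(sh_\infty)/h_\infty^2$. The stated upper tail bound follows by optimising Chernoff's inequality.

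**Lower tail.** We first claim that, for $s>0$ and $\nu\le\Lambda$,
$$\mathbb P_{-s}^\nu(x\notin Z)\le e^{-\nu(A_x)+sb}. \tag{4}$$
Let $F'$ be the volume in $W$ covered by the cylinders containing $x$, and $F''$ the volume covered by the others. Under $\mathbb P_0^\nu$ these are independent, $F\le F'+F''$, and $\mathbb E_0^\nu F'\le b$. With parameter $-s$, Jensen's inequality therefore gives $m(1)\ge m(0)e^{-sb}$. This proves (4).

Now apply (2) with $-s$ and $\nu=\Lambda$. We bound $1-e^{-s\Delta_z}$ either by $1-e^{-sh}$ or by $s\Delta_z$. In the second case, (3) and (4) bound the resulting exponent by
$$se^{sb}q\int_{A_x}\int_{C_z\cap W}\frac{e^{c(x,x')}-1}{c(x,x')}\,dx'\,\Lambda(dz)=se^{sb}a(x).$$
Thus $\mathbb P_{-s}^\Lambda(x\notin Z)\le qe^{g_s(x)}$, and $\psi(-s)\le\beta_-(s)$.

For $0<g<\lambda$, strict convexity gives $q(e^g-1)<pg/\lambda$. Applying this to the first term in the definition of $g_t$ yields
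$$\beta_-(s)<\frac p\lambda\int_0^s\!\!\int h(1-e^{-th})\,d\Lambda\,dt=\beta(-s).$$

For $0\le u<2/3$ we have $e^{ue^u}-1\le u/(1-3u/2)$. This follows from $e^u\le1/(1-u)$ and $e^v-1\le v/(1-v/2)$ for $0\le v<2$. Since $a\le b$, convexity now gives $e^{g_t}-1\le at/(1-3bt/2)$ for $t<2/(3b)$. Hence
$$\beta_-(s)\le\frac{\sigma^2s^2}{2-3bs},\qquad 0\le s<\frac2{3b}.$$
Together with $\beta_-(s)\ge\psi(-s)$, this proves the expansion of $\beta_-$. Taking $s=r/(\sigma^2+3br/2)$ in Chernoff's inequality gives the lower tail bound. ∎

## 3. Three lemmas

In Sections 3–6 we assume $k\ge1$ and (D). The image of $\eta$ under $y\mapsto y/R$, restricted to $X$, is a Poisson process $\eta_R$ of intensity $n\mu$. A point $z$ of $\eta_R$ corresponds to the cylinder
$$C_z^R=\theta\big((y+K/R)\times\mathbb R^k\big)$$
of $Z/R$. Put
$$T_R^*f(z)=n\int_{C_z^R}f=\int_K\mathcal R_\theta f(y+y'/R)\,dy',\qquad T_\infty^*=T^*.$$

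The *bounded case* means that all bases lie in some $B_\ell$. Then, for large $R$, only points of $\eta_R$ contribute to $(Z/R)\cap W$. We write $c_\ell=D^k|B_\ell|$. Our arguments for the bounded case apply unchanged if the base attached to $z$ is a measurable function of $K$, possibly empty. We will use this for truncated bases and for parallel sets, keeping the same process $\eta_R$.

**Lemma 4 (averaging).** In the bounded case, for every $\delta>0$ there are a finite measurable partition of $X$ and functions $\kappa_z\in C(W)$, depending only on the cell containing $z$, with the following properties. They satisfy $\kappa_z\ge0$ and $\int_W\kappa_z\le c_\ell$. For all sufficiently large $R$, including $R=\infty$, and all $f\in L^2(W)$,
$$\int\Big(T_R^*f(z)-\int_Wf\kappa_z\Big)^2\mu(dz)\le\delta^2\|f\|_2^2 .$$

*Proof.* Let $\|f\|_2\le1$. By Cauchy–Schwarz, $\|\mathcal R_\theta f\|_2^2\le D^k$. Put
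$$\omega_\theta(\varepsilon)=\sup_{\|y'\|\le\varepsilon}\|\mathcal R_\theta f(\cdot+y')-\mathcal R_\theta f\|_2 .$$
We first show that $\mathbb E\,\omega_\Theta(\varepsilon)^2\to0$ as $\varepsilon\to0$, uniformly in $f$.

The Fourier transform of $\mathcal R_\theta f$ is the restriction of $\hat f$ to $L_\theta^\perp$. By Plancherel's theorem, for every $A>0$,
$$\omega_\theta(\varepsilon)^2\le(2\pi A\varepsilon)^2D^k+4\int_{\xi\in L_\theta^\perp,\ \|\xi\|>A}|\hat f(\xi)|^2d\xi. \tag{5}$$
Take $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $W$. Then $\hat f=\hat f*\hat\chi$, so $|\hat f|^2\le\|\hat\chi\|_1\,(|\hat f|^2*|\hat\chi|)$. Let $P_\theta$ be the orthogonal projection onto $L_\theta$. For $\xi$ in the domain of integration in (5) and any $\xi'\in\mathbb R^d$,
$$\|\xi-\xi'\|\ge\max\{\|P_\theta\xi'\|,\ A-\|\xi'\|\}.$$
Since $|\hat\chi(\xi)|\le C(1+\|\xi\|)^{-d-1}$ and $\dim L_\theta^\perp<d$, it follows that
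$$\int_{\xi\in L_\theta^\perp,\ \|\xi\|>A}|\hat\chi(\xi-\xi')|\,d\xi\le\frac{C}{1+\max\{\|P_\theta\xi'\|,A-\|\xi'\|\}} .$$
Distinguish $\|\xi'\|\le A/2$ from $\|\xi'\|>A/2$, and integrate against $|\hat f(\xi')|^2d\xi'$. This bounds the expectation of the integral in (5) by
$$C\sup_{\|u\|=1}\mathbb E\big(1+\tfrac A2\|P_\Theta u\|\big)^{-1}.$$
By (D), these continuous functions of $u$ decrease pointwise to zero as $A\to\infty$. By Dini's theorem they do so uniformly. Choosing first $A$ and then $\varepsilon$ proves the claim.

Let $\varphi_\varepsilon$ be a smooth probability density supported in $B_\varepsilon$, and put $\kappa_z^\varepsilon(x)=|K|\varphi_\varepsilon(\Pi_\theta x-y)$. Then $\int_W\kappa_z^\varepsilon\le c_\ell$. For $\ell/\varepsilon\le R\le\infty$, both $T_R^*f(z)$ and $\int f\kappa_z^\varepsilon$ equal $|K|$ times an average of translates of $\mathcal R_\theta f$ by vectors of length at most $\varepsilon$. By Minkowski's inequality, their squared $L^2(\mu)$ distance is at most $4\gamma|B_\ell|^2\mathbb E\,\omega_\Theta(\varepsilon)^2$. Fix $\varepsilon$ so that this is at most $\delta^2/4$.

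The functions $\kappa_z^\varepsilon$ are uniformly bounded and uniformly Lipschitz, so they form a totally bounded subset of $C(W)$. Partition $X$ into finitely many cells on each of which they vary sufficiently little in the supremum norm. Choose one representative for each cell. ∎

**Lemma 5.** Given $\alpha,M,M',B>0$, there is $\delta>0$ with the following property. If $\zeta_i\in[0,B]$ are adapted to a filtration $(\mathcal F_i)$ and $\mathbb E[\zeta_i\mid\mathcal F_{i-1}]\le\delta$, then
$$\mathbb P\Big(\sum_{i\le M'n}\zeta_i>\alpha n\Big)\le e^{-Mn}.$$

*Proof.* By convexity, $\mathbb E[e^{\tau\zeta_i}\mid\mathcal F_{i-1}]\le\exp(\delta e^{\tau B}/B)$. Apply Markov's inequality with $\tau=(M+1)/\alpha$, and choose $\delta$ so that $M'\delta e^{\tau B}/B\le1$. ∎

We next consider pairs $(Y,\Gamma)$, where $Y=(Y_R)$ is a family of real functionals of $\eta$ and $\Gamma$ is a real function on $\{H<\infty\}$. Two pairs are **$(\alpha,M)$-close** if
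$$\limsup_{R\to\infty}\frac1n\log\mathbb P(|Y_R-Y_R'|>\alpha)\le-M\qquad\text{and}\qquad\sup_{H(\rho)\le M}|\Gamma(\rho)-\Gamma'(\rho)|\le\alpha .$$
A pair is **elementary** if, for some finite partition $(X_j)$ of $X$ and some continuous function $G$,
$$Y_R=G\big((\eta_R(X_j)/n)_j\big),\qquad \Gamma(\rho)=G\Big(\big(\textstyle\int_{X_j}\rho\,d\mu\big)_j\Big).$$
Cells of measure zero are ignored. A pair is **admissible** if for all $\alpha,M>0$ it is $(\alpha,M)$-close to an elementary pair.

Admissible pairs form a vector space. A pair that is $(\alpha,M)$-close to some admissible pair for all $\alpha,M$ is itself admissible.

The sets $\{H\le M\}$ are convex, closed and uniformly integrable, hence weakly compact in $L^1(\mu)$. For an admissible pair, $\Gamma$ is weakly continuous on each of them, being a uniform limit of weakly continuous functions.

**Lemma 6.** Let $(Y,\Gamma)$ be a finite vector of admissible pairs. Then $Y_R$ satisfies the LDP with speed $n$ and good rate function $v\mapsto\inf\{H(\rho):\Gamma(\rho)=v\}$. Finite infima are attained.

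*Proof.* Goodness and attainment follow from compactness and continuity. After taking a common refinement of partitions, we may use one vector-valued elementary approximation $G$, with errors measured in the maximum norm.

The counts $\eta_R(X_j)$ are independent Poisson variables. By Cramér's theorem, $\mathbf N=(\eta_R(X_j)/n)_j$ satisfies the LDP with the rate function
$$J(\mathbf a)=\sum_j\mu(X_j)\,\phi\big(a_j/\mu(X_j)\big)=\min\Big\{H(\rho):\int_{X_j}\rho\,d\mu=a_j\text{ for all }j\Big\},$$
which is continuous on the nonnegative orthant.

Let $O$ be open and $\Gamma(\rho)\in O$. Take $M>H(\rho)$, and $\alpha$ so small that the $3\alpha$-ball around $\Gamma(\rho)$ lies in $O$. The open set $\{\mathbf a:\|G(\mathbf a)-\Gamma(\rho)\|_\infty<2\alpha\}$ contains a point with $J\le H(\rho)$. Hence
$$\mathbb P(Y_R\in O)\ge e^{-n(H(\rho)+o(1))}-e^{-n(M-o(1))},$$
which gives the lower bound.

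Let $E$ be closed, and let $M>0$ be smaller than the infimum of the rate function on $E$. The compact set $\Gamma(\{H\le M\})$ has distance more than $2\alpha$ from $E$ for some $\alpha>0$. So $Y_R\in E$ and $\|Y_R-G(\mathbf N)\|_\infty\le\alpha$ together force $J(\mathbf N)>M$. Hence $\mathbb P(Y_R\in E)\le e^{-n(M-o(1))}$. ∎

We will also use Young's inequality
$$\rho t\le\phi(\rho)+e^t-1\qquad(\rho\ge0,\ t\in\mathbb R), \tag{6}$$
with equality exactly when $\rho=e^t$.

## 4. The vacant set

**Proposition 7.** Assume (E). For bounded measurable $g$, the pair
$$Y_R=\int_Wg(x)\mathbf 1\{Rx\notin Z\}\,dx,\qquad\Gamma(\rho)=\int_Wge^{-T\rho}$$
is admissible. In particular, $(F_R,\Phi)$ is admissible.

*Proof.* Assume $|g|\le1$, and fix $\alpha,M>0$.

**Step 1: the random estimate in the bounded case.** Take $\kappa_z$ from Lemma 4, with $\delta$ to be chosen. Let $\kappa_j$ be its value on the cell $X_j$. We use the elementary pair defined by
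$$G(\mathbf a)=\int_Wg\exp\Big(-\sum_ja_j\kappa_j\Big).$$

Write $\eta_R=\sum_{i\le N}\delta_{z_i}$. Here $z_1,z_2,\dots$ are independent with law $\mu/\mu(X)$, and $N$ is an independent Poisson variable of mean $n\mu(X)$. Choose $M'$ so that $\mathbb P(N>M'n)\le e^{-Mn}$. Define functions on $W$ by
$$U_i=\prod_{l\le i}\big(1-\mathbf 1_{C^R_{z_l}}\big),\qquad \Sigma_i=\frac1n\sum_{l\le i}\kappa_{z_l}.$$
We must compare $Y_R=\int gU_N$ with $G(\mathbf N)=\int ge^{-\Sigma_N}$. We replace the cylinders by their kernels one at a time. The function $\Sigma_N$ depends on later points, but it has only polynomially many possible values, so we can take a union bound over them.

For each deterministic vector $\mathbf m$ of nonnegative integers with $\sum_jm_j\le M'n$, and each $i\ge1$, put
$$\Sigma^{\mathbf m}=\frac1n\sum_jm_j\kappa_j,\qquad f_i^{\mathbf m}=g\,U_{i-1}\min\big\{1,e^{\Sigma_{i-1}-\Sigma^{\mathbf m}}\big\},$$
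$$\zeta_i^{\mathbf m}=\Big|T_R^*f_i^{\mathbf m}(z_i)-\int_Wf_i^{\mathbf m}\kappa_{z_i}\Big| .$$
The function $f_i^{\mathbf m}$ depends only on $z_1,\dots,z_{i-1}$ and is bounded by $1$ in absolute value. Hence $\zeta_i^{\mathbf m}\le2c_\ell$. For large $R$, Lemma 4 gives
$$\mathbb E[\zeta_i^{\mathbf m}\mid z_1,\dots,z_{i-1}]\le\delta\,\big(|W|/\mu(X)\big)^{1/2}.$$
By Lemma 5, if $\delta$ is small enough, then for every $\mathbf m$,
$$\mathbb P\Big(\sum_{i\le M'n}\zeta_i^{\mathbf m}>\frac{\alpha n}2\Big)\le e^{-Mn}. \tag{7}$$
The number of vectors $\mathbf m$ is polynomial in $n$. So, outside an event of probability at most $e^{-n(M-o(1))}$, we have $N\le M'n$ and none of the events in (7) occurs.

For such an outcome, take $m_j=\eta_R(X_j)$. Then $\Sigma^{\mathbf m}=\Sigma_N\ge\Sigma_i$ for $i\le N$. Telescoping $\int gU_ie^{\Sigma_i-\Sigma_N}$ gives
$$\int_WgU_N-\int_Wge^{-\Sigma_N}=\sum_{i\le N}\int_Wf_i^{\mathbf m}\Big[\big(1-\mathbf 1_{C^R_{z_i}}\big)e^{\kappa_{z_i}/n}-1\Big].$$
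The kernels are bounded and $|C^R_{z_i}\cap W|\le c_\ell/n$. Therefore the bracket differs from $\kappa_{z_i}/n-\mathbf 1_{C^R_{z_i}}$ by $O(n^{-2})$ in $L^1(W)$, with a deterministic constant. It follows that, for large $R$,
$$|Y_R-G(\mathbf N)|\le\frac1n\sum_{i\le N}\zeta_i^{\mathbf m}+O(1/n)\le\alpha .$$

**Step 2: the deterministic estimate in the bounded case.** Let $H(\rho)\le M$ and $\tilde T\rho=\int\kappa_z\rho(z)\mu(dz)$. The elementary pair takes the value $\int ge^{-\tilde T\rho}$ at $\rho$. This differs from $\Gamma(\rho)$ by at most
$$\|T\rho-\tilde T\rho\|_{L^1(W)}\le\sup_{|f|\le1}\int\rho\,\zeta_f\,d\mu,\qquad\text{where }\ \zeta_f(z)=\Big|T^*f(z)-\int_Wf\kappa_z\Big|.$$
We have $\zeta_f\le2c_\ell$, and $\int\zeta_f\,d\mu\le C\delta$ by Lemma 4. For $\tau>0$, (6) gives
$$\int\rho\,\zeta_f\,d\mu\le\frac1\tau\Big(M+\int(e^{\tau\zeta_f}-1)\,d\mu\Big)\le\frac{M+C_\tau\delta}\tau .$$
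Take $\tau=2M/\alpha$, and then $\delta$ small enough for both steps. This proves the bounded case.

**Step 3: truncation.** Replace each base $K\not\subset B_\ell$ by the empty set. Denote the resulting operator by $T_\ell$. By (E), for every $\tau>0$,
$$e_\ell(\tau):=\mathbb E\big[(e^{\tau D^k|\Xi|}-1)\mathbf 1\{\Xi\not\subset B_\ell\}\big]\to0\qquad(\ell\to\infty).$$
Let $V$ be the sum of $R^{-k}|C_z\cap RW|$ over all discarded $z\in\eta$. Truncation changes $Y_R$ by at most $V/n$. Each summand is at most $D^k|K|$, and its integral over $y$ is $n|K||W|$. The exponential formula for Poisson processes and convexity give $\log\mathbb Ee^{\tau V}\le Cn\,e_\ell(\tau)$. Hence
$$\mathbb P(V>\alpha n)\le\exp\big(-n(\tau\alpha-Ce_\ell(\tau))\big).$$
Also, by (6),
$$\int_W(T-T_\ell)\rho\le\tau^{-1}\big(H(\rho)+Ce_\ell(\tau)\big).$$
Choose first $\tau$ and then $\ell$ large. The original pair is then $(\alpha,M)$-close to the truncated pair, which is admissible. ∎

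## 5. Proof of Theorem 2

**Parts (b) and (c).** The LDP follows from Proposition 7 and Lemma 6. By (6) and (E), $\int_WT\rho<\infty$ whenever $H(\rho)<\infty$. Then $\Phi(\rho)<|W|$, so $I(|W|)=\infty$.

For $s\ge0$, the functional $s\Phi-H$ is strictly concave. Its maximisation can be restricted to the weakly compact set $\{H\le s|W|\}$, where it is weakly upper semicontinuous. So it has a unique maximiser $\rho_s$. Put $u_s=e^{-T\rho_s}$.

Let $H(\rho)<\infty$. Differentiate $\Phi$ along the segment from $\rho_s$ to $\rho$, and use the convexity of $H$ on this segment. Maximality gives
$$s\int(\rho-\rho_s)\,T^*u_s\,d\mu\le H(\rho)-H(\rho_s).$$
Thus $\rho_s$ maximises $\int(s\rho\,T^*u_s-\phi(\rho))\,d\mu$. The function $e^{sT^*u_s}$ has finite entropy by (E), so (6) gives $\rho_s=e^{sT^*u_s}$. Hence $u_s$ solves the equation in (c).

Conversely, let $u$ be a solution and $\rho=e^{sT^*u}$. By concavity of $\Phi$ and (6), every $\rho'$ of finite entropy satisfies
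$$s\Phi(\rho')-s\Phi(\rho)\le s\int(\rho'-\rho)\,T^*u\,d\mu\le H(\rho')-H(\rho).$$
So $\rho=\rho_s$ and $u=u_s$.

If $s_j\to s$, every weak limit point of $(\rho_{s_j})$ maximises $s\Phi-H$. Therefore $v_s=\Phi(\rho_s)$ is continuous in $s$. It equals $p|W|$ at $s=0$. For each constant $t>0$ we have $sv_s\ge s|W|(1-e^{-t\lambda})-H(t)$, so $v_s\to|W|$ as $s\to\infty$. Comparison with $\rho=1$ gives $v_s\ge v_0$. Hence the values $v_s$ fill $[v_0,|W|)$.

By maximality, $\rho_s$ is the unique minimiser of $H$ on $\{\Phi\ge v_s\}$. So $\inf_{v\ge v_s}I(v)=I(v_s)=H(\rho_s)$. For $t>1$ we have $\Phi(t\rho_s)>v_s$, and $H(t\rho_s)\to H(\rho_s)$ as $t\downarrow1$. Thus $\inf_{v>v_s}I(v)=I(v_s)$ as well. The LDP now gives the tail limits in (b).

For the conditional statement, apply Lemma 6 to $(F_R,Y_R)$, with $Y_R$ as in Proposition 7. On the closed set $\{(v,v'):v\ge v_s,\ |v'-\int gu_s|\ge\varepsilon\}$, the infimum of the rate function is infinite or attained at some $\rho\ne\rho_s$. It therefore exceeds $I(v_s)$. This completes (c).

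**Part (a).** We no longer assume (E). Let $F_{R,\ell}$ and $\Phi_\ell$ refer to the truncation in Step 3. The variables $F_{R,\ell}$ satisfy the LDP already proved. For $0\le\rho\le1$,
$$0\le\Phi(\rho)-\Phi_\ell(\rho)\le\varepsilon_\ell:=\gamma|W|\,\mathbb E\big[|\Xi|\mathbf 1\{\Xi\not\subset B_\ell\}\big]\to0 .$$
So $\Phi$ is weakly continuous on the weakly compact set $\{0\le\rho\le1\}$.

Put $I_-(v)=\inf\{H(\rho):\Phi(\rho)\le v\}$. Replacing $\rho$ by $\min(\rho,1)$ increases none of $H$, $\Phi$, $\Phi_\ell$. We may therefore restrict to $\rho\le1$, and the infimum is attained. Moving a minimiser along the segment towards $1$ shows that $I_-=I$ on $[0,v_0]$. Compactness shows that $I_-$ is right-continuous. Multiplying a minimiser by $t\uparrow1$ shows that it is left-continuous at every $v>0$.

Since $F_R\ge F_{R,\ell}$,
$$\limsup\tfrac1n\log\mathbb P(F_R\le v)\le-\inf\{H:\Phi_\ell\le v\}\le-I_-(v+\varepsilon_\ell).$$
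For the converse, fix $0<\delta<v/2$ and take $\ell$ with $\varepsilon_\ell\le\delta/2$. The discarded cylinders are independent of $F_{R,\ell}$. By Markov's inequality, they cover a volume at most $\delta R^d$ of $RW$ with probability at least $1/2$. Therefore
$$\liminf\tfrac1n\log\mathbb P(F_R\le v)\ge-\inf\{H:\Phi_\ell<v-\delta\}\ge-I_-(v-2\delta).$$
Letting $\ell\to\infty$ in the first bound and $\delta\to0$ in the second proves (a).

**Part (d).** Write $\mu=\gamma\mu_1$. The operator $T^*:L^2(W)\to L^2(\mu_1)$ does not depend on $\gamma$. It is compact, because Lemma 4 approximates its truncations by finite-rank operators, and the truncation error has squared norm at most $D^k\mathbb E[|\Xi|^2\mathbf 1\{\Xi\not\subset B_\ell\}]$. Since $\mathbf 1_E/|E|^{1/2}\to0$ weakly as $|E|\to0$,
$$\varepsilon(t):=\sup_{E\subset W,\ |E|=t}t^{-1}\|T^*\mathbf 1_E\|^2_{L^2(\mu_1)}\to0\qquad(t\to0).$$

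Fix a small $t>0$ and put $v=|W|-2t$. Let $\gamma$ be so large that $|W|e^{-\lambda/2}\le t$. Then $0<v<v_0$. If $\Phi(\rho)=v$, then $\int_We^{-T\rho}=2t$, so $T\rho\le\lambda/2$ on some set $E$ of measure $t$. Using $T1=\lambda$ and $\phi(\rho)\ge(1-\rho)_+^2/2$, we get
$$\frac{\lambda t}2\le\int(1-\rho)_+\,T^*\mathbf 1_E\,d\mu\le\big(2H(\rho)\,\gamma\,t\,\varepsilon(t)\big)^{1/2}.$$
On the other hand, $I(0)\le H(0)=\gamma\mu_1(X)$. Therefore
$$I(v)\ge\gamma t\,\frac{(\mathbb E|\Xi|)^2}{8\varepsilon(t)},\qquad\Big(1-\frac v{v_0}\Big)I(0)\le\gamma t\,\frac{2\mu_1(X)}{|W|}.$$
Choosing $t$ small, independently of $\gamma$, gives the inequality in (d). Since $I(v_0)=0$, the function $I$ is not convex.

Finally, write $v=\vartheta v'+(1-\vartheta)v_0$ with $0<v'<v$. For every $s\ge0$,
$$\mathbb Ee^{s(v-F_R)}\ge\max_{u\in\{v',v_0\}}e^{s(v-u)}\,\mathbb P(F_R\le u)\ge\mathbb P(F_R\le v')^\vartheta\,\mathbb P(F_R\le v_0)^{1-\vartheta}.$$
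Apply (a) and let $v'\downarrow0$. The exponent of the optimal Chernoff bound is at most $(1-v/v_0)I(0)<I(v)/A$. ∎

## 6. Proof of Theorem 3

By Lemma 6, it suffices to prove that $S_R$ and $\Phi_\partial(\rho)=\int_We^{-T\rho}T_\partial\rho$ form an admissible pair. For $0<t\le1$, a superscript $t$ means that every base $K$ is replaced by $K+B_t$. By Proposition 7, the pair
$$\Big(\frac{F_R^t-F_R}t,\ \frac{\Phi^t-\Phi}t\Big)$$
is admissible. We show that it is $(\alpha,M)$-close to $(S_R,\Phi_\partial)$ for small $t$. The constants $C$ below do not depend on $t$ or $R$.

**The deterministic estimate.** Put $\bar\rho(x)=\mathbb E\rho(\Pi_\Theta x,\Theta,\Xi)$. Steiner's formula gives
$$0\le T^t\rho-T\rho\le Ct\bar\rho,\qquad|T^t\rho-T\rho-tT_\partial\rho|\le Ct^2\bar\rho .$$
Since $0\le e^{-u}-1+u\le u\min(1,u)$ for $u\ge0$,
$$\Big|\frac{\Phi^t(\rho)-\Phi(\rho)}t-\Phi_\partial(\rho)\Big|\le C\int_W\bar\rho\,\big(t+\min(1,t\bar\rho)\big).$$
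By Jensen's inequality, $\int_W\phi(\bar\rho)\le D^kH(\rho)/\gamma$. So the functions $\bar\rho$ with $H(\rho)\le M$ are uniformly integrable, and the right side tends to zero uniformly as $t\to0$.

**The random estimate.** Use $z_i$, $N$ and $M'$ from Step 1 of Proposition 7, and put $C_i=RC^R_{z_i}$. Let $W'$ be the closed $1$-neighbourhood of $RW$. For a Borel set $E\subset\partial C_i\cap W'$, let $P_i(E)$ be the set of points of $C_i^t\setminus C_i$ whose nearest point in $C_i$ lies in $E$. By the local Steiner formula [14, §4.2], $|P_i(E)|-t\mathcal H^{d-1}(E)$ is a nonnegative measure in $E$. The set $\partial C_i\cap W'$ lies in the product of the boundary of the base and a $k$-cube of side $CR$. Thus
$$0\le|P_i(E)|-t\mathcal H^{d-1}(E)\le Ct^2R^k. \tag{8}$$

For $i\le N$, call a point of $\partial C_i\cap W'$ *bad* if it is within distance $2t$ of $\partial(RW)$ or of some $\partial C_j$ with $j\le N$, $j\ne i$. Let $D_i$ be the set of bad points. Let $G_i$ be the set of the remaining points that lie in $RW$ and in no other $C_j$. For large $R$,
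$$\bigsqcup_iG_i\subset\partial Z\cap RW\subset\bigcup_i(G_i\cup D_i),\qquad\bigsqcup_iP_i(G_i)\subset(Z^t\setminus Z)\cap RW\subset\bigcup_iP_i(G_i\cup D_i).$$
These inclusions hold because the $2t$-ball around a point of $\partial C_i\cap W'$ that is not bad meets neither $\partial(RW)$ nor the boundary of another cylinder. With (8), they give, on $\{N\le M'n\}$,
$$\Big|S_R-\frac{F_R^t-F_R}t\Big|\le\frac1n\sum_{i\le N}R^{-k}\mathcal H^{d-1}(D_i)+CM't. \tag{9}$$

For $i\le M'n$, let $E_i^-$ be the part of $W'$ within distance $2t$ of $\partial(RW)\cup\bigcup_{j<i}\partial C_j$. Define $E_i^+$ in the same way using $i<j\le M'n$. Put
$$\zeta_i^\pm=R^{-k}\mathcal H^{d-1}(\partial C_i\cap E_i^\pm)\le C.$$
Each summand in (9) is at most $\zeta_i^-+\zeta_i^+$. The bases are convex and uniformly bounded, and $|\partial W|=0$. Hence, deterministically,
$$|E_i^\pm|\le(CM't+o(1))R^d .$$

For a fixed Borel set $E$, Fubini's theorem gives
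$$\int\mathcal H^{d-1}(\partial C_{(y,\theta,K)}\cap E)\,dy=\mathcal H^{d-k-1}(\partial K)\,|E|.$$
The translation parameter of $C_i$ is uniform in a ball of volume $n|B_{r_0}|$. Consequently,
$$\mathbb E[\zeta_i^-\mid z_j,\ j<i]\le CM't+o(1).$$
The same bound holds for $\zeta_i^+$ given $(z_j)_{j>i}$. Apply Lemma 5 to $(\zeta_i^-)$, and to $(\zeta_i^+)$ in reverse order. For small $t$ and large $R$, the left side of (9) exceeds $\alpha$ with probability at most $3e^{-Mn}$. ∎

## 7. The role of the hypotheses

**Condition (D).** Take parallel cylinders whose base is a unit ball. One Poisson point in each of $O(n)$ small cubes suffices to cover $RW$. So $\mathbb P(F_R=|W|)\ge e^{-Cn}$, although $I(|W|)=\infty$.

**Condition (E).** Suppose that the bases are centred balls and $\mathbb Ee^{t|\Xi|}=\infty$ for some $t$. Then $\mathbb P(|\Xi|>x)\ge e^{-2tx}$ for arbitrarily large $x$. A single cylinder with $\|y\|\le1$ and base volume above $Cn$ covers $RW$. So $\mathbb P(F_R=|W|)\ge e^{-C'n}$ along a subsequence. For round cylinders, (E) is therefore necessary for Theorem 2(b).

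**Lower intrinsic volumes.** Take $d=3$, $k=1$, $W=[0,1]^3$ and uniform directions. Let the base be an independent, uniformly rotated rectangle $[-1,1]\times[-\tau,\tau]$, with $\tau$ uniform on $(0,1)$. Fix a large integer $A$, and let $R\to\infty$ through the integers.

In a vertical $5\times5\times R$ box inside $RW$, prescribe a grid of two perpendicular families of $AR$ vertical plates, with spacing $1/(AR)$. Allow thicknesses, and perturbations of position and orientation, up to $R^{-3}$. Each plate then corresponds to a parameter set of measure at least $R^{-C}$. The cylinders meeting the box have measure $O(R)$. So, with probability at least $e^{-C_AR\log R}$, the cylinders meeting the box form exactly such a grid.

Within $RW$, plates of the same family are disjoint. Two plates of different families intersect in a convex set of diameter at least $R$. By inclusion–exclusion, the grid has first intrinsic volume at most $CAR^2-A^2R^3$.

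The remaining cylinders are independent of this event and are disjoint from the grid within $RW$. They contribute $O(R^3)$ in $L^1$. To see this, subdivide $RW$ into unit cubes and use additivity: a cube or face met by $m$ cylinders contributes at most $C2^m$ in absolute value. Markov's inequality now gives
$$\mathbb P\big(V_1(Z\cap RW)\le-A^2R^3/2\big)\ge\tfrac12e^{-C_AR\log R}.$$
Since $A$ can be arbitrarily large, $R^{-3}V_1(Z\cap RW)$ satisfies no LDP with a good rate function at speed $n=R^2$.
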